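# Kinetically constrained spin models on nonamenable graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study kinetically constrained spin models (KCSM) on unimodular transitive graphs under one geometric assumption: in every finite set of particles, a fixed fraction is free to move. Examples are the Fredrickson–Andersen models FA-jf on the $(k+1)$-regular tree with $j<k$, and their analogues on hyperbolic lattices. We first prove that the density of blocked vertices jumps at the critical density, as predicted for hyperbolic lattices by Sausset, Toninelli, Biroli and Tarjus. We then prove that at every smaller density the constrained Dirichlet form is equivalent to that of independent spin flips. This gives a spectral gap and a logarithmic Sobolev inequality throughout the ergodic regime, and our assumption is necessary for the latter. Finally, on random regular graphs with $N$ vertices we obtain relaxation in time $O(\log N)$, at every density below the glass transition, from all but an exponentially small fraction of initial states.

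## 1. Introduction

Kinetically constrained spin models (KCSM) were proposed in [13] as a minimal description of a liquid approaching the glass transition; see [17] for a recent account. Each vertex of a graph is either occupied or empty. At rate one it tries to resample its state, choosing "occupied" with probability $p$. The attempt succeeds only if there are enough empty vertices nearby. The Bernoulli product measure $\mu$ is reversible, so any transition is of purely dynamical origin.

In the basic example, FA-jf, a vertex needs $j$ empty neighbors. Above a critical density $p_c$ some particles block one another forever and ergodicity is lost. On $\mathbb Z^d$ one has $p_c\in\{0,1\}$ [4]. On the $(k+1)$-regular tree $\mathbb T^k$ with $2\le j<k$, by contrast, $p_c\in(0,1)$ and the density of blocked vertices jumps at $p_c$ [2, 7]. For this reason FA-jf on trees and random regular graphs serves as a mean-field model of the glass transition [24]. Sausset, Toninelli, Biroli and Tarjus [23] asked whether this behavior survives in the presence of loops. They gave heuristic and numerical evidence that it does on hyperbolic lattices.

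The dynamics is not monotone and its rates can vanish, so the speed of relaxation below $p_c$ is hard to control. Aldous and Diaconis [1] proved that the East model has a spectral gap. Cancrini, Martinelli, Roberto and Toninelli [4] treated a large class of models on $\mathbb Z^d$ by renormalization; see also [16] and, for mixing times, [8]. Martinelli and Toninelli [22] then proved that FA-jf on regular trees has a gap for every $p<p_c$, and the critical behavior of the oriented model with $j=k$ was studied in [5]. For the unoriented model on a tree of depth $n$, the argument of [22] bounds the inverse logarithmic Sobolev constant by $O(n)$ and the mixing time by $O(n^2)$.

The proof in [22] relies on two features of trees: blocked clusters obey an exact recursion, and orienting the constraint does not change $p_c$. Neither is available on a general graph of exponential growth. On graphs with suitable expansion, De Gaspari [10] has proved convergence to equilibrium when both the initial and the equilibrium density are small. As far as we know, on hyperbolic lattices neither the jump at $p_c$ nor a gap up to $p_c$ had been proved.

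Here we consider all homogeneous KCSM that are *contracting*, meaning that in every finite configuration a fixed fraction of the particles is unconstrained. We first show that the transition is always discontinuous, and that below $p_c$ the time needed to unblock a vertex has a doubly exponential tail (Theorem 1). We then show that below $p_c$ the constraint changes the Dirichlet form by no more than a constant factor (Theorem 2). The outcome is a characterization:

*A homogeneous KCSM satisfies a logarithmic Sobolev inequality if and only if it is ergodic and contracting.*

This is new also on trees, where for $j<k$ it improves the two bounds above to $O(1)$ and $O(n)$. On $\mathbb Z^d$ the inequality always fails, and we know of no earlier example of it for a nontrivial KCSM in infinite volume.

The proof has three steps.

1. Contraction passes from finite sets to sparse factors of i.i.d. The principle that such factors resemble finite sets is due to Csóka, Harangi and Virág [9] and to Frączyk [12]. We prove the quantitative form we need by a variant of Frączyk's entropy support maps.
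2. A blocked structure must be expensive to build, since otherwise we could plant copies of it at low density and contradict step 1. This yields a differential inequality in $p$. Couplings with conditioned measures were used for sharpness in percolation, in a different way, by Vanneuville [27].
3. A forbidden flip is rerouted through a random unblocked location of its cluster. As in [22], the resulting error is absorbed into the quantity being estimated.

The last step requires no symmetry. In Section 5 we apply it to random regular graphs (Theorem 3). We deduce exponential relaxation on the infinite tree after a small change of density, at every $p<p_c$ (Theorem 4).

## 2. Models and main results

### 2.1. Setting and notation

**The graphs.** Let $G=(V,E)$ have degrees at most $\Delta$. We write $\mathcal N_x$ for the set of neighbors of $x$ and $V_r(x)$ for the ball of radius $r$ around $x$. We set $b_r=(\Delta+1)^r$, so that $|V_r(x)|\le b_r$. Fix a vertex $o$. A transitive group $\Gamma$ of automorphisms is *unimodular* if the mass-transport principle
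$$\sum_x F(o,x)=\sum_x F(x,o)\tag{2.1}$$
holds for every $F\ge0$ that is invariant under the diagonal action of $\Gamma$. This is the case for a group acting on one of its Cayley graphs, and for the symmetry groups of regular trees and regular hyperbolic tilings [21, Chapter 8].

**The configuration spaces.** We identify a configuration with its set $\omega\subset V$ of occupied vertices. We write $\omega\setminus x$ and $\omega\cup x$ for the configuration with $x$ emptied or filled. For finite $\Lambda$, we denote by $\Omega_\Lambda$ the set of subsets of $\Lambda$. Finite volumes therefore always carry empty boundary conditions.

**Probability measures.** Let $\mu=\mu^p$ be the product measure of density $p$, let $q=1-p$, and let $\mu_A$ denote integration over the variables in $A$. We will use the following consequence of the Harris inequality and Strassen's theorem. If $U$ is a nonempty increasing event determined by a finite set $A$, there is a coupling
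$$\sigma\sim\mu,\qquad \omega\sim\mu(\cdot\mid U),\qquad \sigma\subset\omega\subset\sigma\cup A.\tag{2.2}$$

**Variances and entropy.** For a local function $f$ put
$$\operatorname{Var}_x(f)=pq\,\bigl(f(\omega\cup x)-f(\omega\setminus x)\bigr)^2,\qquad \mathcal E(f)=\sum_x\mu(\operatorname{Var}_x f).$$
Thus $\mathcal E$ is the Dirichlet form of the unconstrained dynamics. By tensorization,
$$\operatorname{Var}(f)\le\mathcal E(f),\qquad \operatorname{Ent}(f^2):=\mu\Bigl(f^2\log\frac{f^2}{\mu(f^2)}\Bigr)\le C_p\,\mathcal E(f).\tag{2.3}$$

### 2.2. Facilitated models

**Definition 2.1.** A KCSM is given by constraints $c_x(\omega)\in\{0,1\}$, $x\in V$, such that $c_x$ depends only on $\omega\cap\mathcal N_x$, is nonincreasing in $\omega$, and satisfies $c_x(V)=0$. Its generator and Dirichlet form are
$$\mathcal Lf=\sum_x c_x\,[\mu_x(f)-f],\qquad \mathcal D(f)=\sum_x\mu(c_x\operatorname{Var}_x f).$$
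The model is *homogeneous* if $G$ is infinite and connected and $c_{\gamma x}(\gamma\omega)=c_x(\omega)$ for all $\gamma$ in some transitive unimodular group of automorphisms.

Constraints of any finite range fit this definition after adding edges to $G$. In FA-jf, $c_x(\omega)=1$ if and only if $|\mathcal N_x\setminus\omega|\ge j$. The semigroup $P_t$ is constructed as in [19], and local functions form a core. We write $\mathcal D_\Lambda$ and $\mathcal E_\Lambda$ for the corresponding forms on $\Omega_\Lambda$, with sums over $x\in\Lambda$. A flip at $x$ is *legal* if $c_x=1$.

**Definition 2.2.** The *bootstrap map* is $B(\omega)=\{x\in\omega: c_x(\omega)=0\}$. For $\kappa\in(0,1)$, the model is *$\kappa$-contracting* if
$$|B(S)|\le(1-\kappa)|S|\qquad\text{for every finite }S\subset V.\tag{2.4}$$
It is *contracting* if this holds for some $\kappa$.

The map $B$ is increasing, and the event $\{x\in B^n\omega\}$ is determined by $V_n(x)$. No model on an amenable graph is contracting, because $B$ removes only boundary vertices. For FA-jf, the edge boundary of a finite set satisfies
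$$|\partial S|\le(j-1)|S|+\Delta\,|S\setminus B(S)|.\tag{2.5}$$
Hence FA-jf is contracting whenever $j-1<h$, where $h=\inf_S|\partial S|/|S|$. On a $\Delta$-regular graph it has blocked vertices at some density $p<1$ whenever $h+2j>\Delta$ [2, Theorem 1.4].

**Example 2.3.**

(a) On $\mathbb T^k$ we have $h=k-1$, so FA-jf is contracting for $j<k$. It is not contracting for $j=k$, as long paths show.

(b) Consider the hyperbolic lattice in which $d$ regular $s$-gons meet at each vertex, where $(d-2)(s-2)>4$. By [15],
$$h=(d-2)\sqrt{1-\frac4{(d-2)(s-2)}}.$$
For $s\ge5$ this exceeds $d-3$. So FA-jf is contracting for all $j\le d-2$, and it has a nontrivial transition when also $j\ge2$. For larger $j$ a single occupied face is blocked and there is no ergodic phase. For $s=4$ and $s=3$, the formula gives contraction for $j\le d-3$ and $j\le d-4$ respectively.

(c) Every finitely generated nonamenable group has Cayley graphs with arbitrarily small spectral radius [26], hence one with $h\ge3\Delta/4$. On it, FA-jf with $j=\lceil\Delta/2\rceil$ is contracting and has a nontrivial transition.

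### 2.3. Ergodicity

The *blocked* vertices of $\omega$ are those of $B^\infty\omega=\bigcap_nB^n\omega$. For a homogeneous model set
$$\theta_n(p)=\mu^p(o\in B^n\omega),\qquad\theta(p)=\lim_n\theta_n(p),\qquad p_c=\sup\{p:\theta(p)=0\}.$$

**Theorem 1.** *Consider a homogeneous $\kappa$-contracting KCSM, and let $\theta_*=\exp(-256\Delta^2/\kappa^2)$. Then $p_c\ge\theta_*$, and the following hold.*

*(i) $\theta(p)\ge\theta_*$ for every $p\ge p_c$. In particular $\theta$ is discontinuous at $p_c$.*

*(ii) For every $p<p_c$ there is $c>0$ such that $\theta_n(p)\le\exp(-c\,e^{\kappa n/8})$ for all $n\ge0$.*

Part (i) proves the discontinuity predicted in [23] for the lattices and parameters of Example 2.3(b).

### 2.4. Main results on relaxation to equilibrium

The model is *ergodic* at density $p$ if $0$ is a simple eigenvalue of $\mathcal L$ in $L^2(\mu)$. Its spectral gap is $\operatorname{gap}(\mathcal L)=\inf\mathcal D(f)/\operatorname{Var}(f)$, where the infimum runs over nonconstant local functions.

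#### 2.4.1. The sub-critical case

**Theorem 2.** *For a homogeneous KCSM at density $p\in(0,1)$, the following are equivalent.*

*(a) The model is contracting and ergodic.*

*(b) The model is contracting and $p<p_c$.*

*(c) There is $C<\infty$ such that $\mathcal D(f)\le\mathcal E(f)\le C\,\mathcal D(f)$ for all local $f$.*

*(d) There is $C<\infty$ such that $\operatorname{Ent}(f^2)\le C\,\mathcal D(f)$ for all local $f$.*

*In particular, a contracting model has $\operatorname{gap}(\mathcal L)>0$ at every density at which it is ergodic.*

Let $T_2(\Lambda)$ be the $L^2$ mixing time of the chain on $\Omega_\Lambda$. This is the first time at which, from every initial state, the density of its law is within $1/4$ of $1$ in $L^2(\mu_\Lambda)$. It dominates the total variation mixing time.

**Corollary 1.** *For a homogeneous contracting KCSM and $0<p<p_c$, there is $C$ such that $T_2(\Lambda)\le C\log(1+|\Lambda|)$ for every finite nonempty $\Lambda$. In particular, a ball of radius $n$ mixes in time $O(n)$.*

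#### 2.4.2. The critical and super-critical cases

The transition has the mixed first and second order character expected of a glass transition: the order parameter jumps while the relaxation time diverges.

**Corollary 2.** *Consider a homogeneous contracting KCSM with $p_c<1$. For $p_c\le p<1$ and all $t\ge0$,*
$$\operatorname{Var}\bigl(P_t\mathbf 1_{\{o\in\omega\}}\bigr)\ge q^2\theta_*.$$
*Moreover $\operatorname{gap}(\mathcal L)\to0$ as $p\uparrow p_c$.*

**Remark 2.4.** Our method does not address the gap of models that are not contracting. For $j=k$ on $\mathbb T^k$ the gap is positive below $p_c$ by [22], and Theorem 2 shows that there is no logarithmic Sobolev inequality. On hyperbolic lattices, the only cases with an ergodic phase that we do not treat are $(s,j)=(4,d-2)$ and $(3,d-3)$.

## 3. Sparse blocked sets and the ergodicity threshold: Proof of Theorem 1

In this section the model is homogeneous and $\kappa$-contracting. A random set $S\subset V$ is a *factor* if it is a measurable $\Gamma$-equivariant function of i.i.d. uniform labels on the vertices. If $S$ is a factor, so is $B(S)$.

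### 3.1. Sparse factors contract

**Lemma 3.1.** *If $S$ is a factor and $\rho:=\mathbb P(o\in S)<\theta_*$, then $\mathbb P(o\in B(S))\le(1-\kappa/8)\rho$.*

On Cayley graphs, and without the explicit threshold, this also follows from [12]. The idea of revealing bits in a random order and recording the information carried by each is taken from [9, 12].

*Proof.* **Step 1: a deterministic inequality.** For any $S\subset V$ and any finitely supported $\varphi:S\to\mathbb R$,
$$\kappa\sum_{x\in S}\varphi_x^2\le\sum_{x\in S\setminus B(S)}\varphi_x^2+2\sum_{x\in S}\ \sum_{y\in S\cap\mathcal N_x}|\varphi_x|\,|\varphi_x-\varphi_y|.\tag{3.1}$$
Indeed, for $\lambda>0$ the set $S_\lambda=\{x\in S:\varphi_x^2>\lambda\}$ is finite. A vertex of $S_\lambda\setminus B(S_\lambda)$ either lies outside $B(S)$ or has a neighbor in $S\setminus S_\lambda$. So (2.4) gives
$$\kappa|S_\lambda|\le|S_\lambda\setminus B(S)|+\#\{(x,y):x\in S_\lambda,\ y\in\mathcal N_x\cap S\setminus S_\lambda\}.$$
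Now integrate over $\lambda$ and use $(\varphi_x^2-\varphi_y^2)_+\le2|\varphi_x||\varphi_x-\varphi_y|$.

**Step 2: reduction to finitely many bits.** View the label at $z$ as a sequence of fair signs $\xi_{(z,a)}$, $a\ge1$. Let $S_M$ be the set of $x$ for which the conditional probability of $\{x\in S\}$, given the signs with $z\in V_M(x)$ and $a\le M$, exceeds $1/2$. This is a factor. By martingale convergence, $\mathbb P(o\in S\triangle S_M)\to0$, and hence $\mathbb P(o\in B(S)\triangle B(S_M))\to0$. We may therefore assume that $\{x\in S\}$ depends only on these signs, for some fixed $M$, and that $\rho>0$.

**Step 3: information vectors.** Order the set $I=V\times\{1,\dots,M\}$ using i.i.d. uniform times, independent of the signs. Let $A$ be a nonempty event determined by finitely many signs. For a given order, define on $A$
$$v_A(i)=\mathbb E\bigl[\xi_i\mid A,\ (\xi_{i'})_{i'\text{ before }i}\bigr],\qquad i\in I.$$
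This vanishes unless $A$ depends on $\xi_i$. Write $\|\cdot\|$ for the norm of $\ell^2(I)$.

Let $D(u\,|\,u')$ be the relative entropy between the laws on $\{\pm1\}$ with means $u$ and $u'$. For two such events $A'\subset A$, the chain rule for the relative entropy of $\mathbb P(\cdot\mid A')$ with respect to $\mathbb P(\cdot\mid A)$ reads
$$\log\frac{\mathbb P(A)}{\mathbb P(A')}=\mathbb E\Bigl[\sum_iD\bigl(v_{A'}(i)\,|\,v_A(i)\bigr)\Bigm|A'\Bigr].$$
Pinsker's inequality $D(u\,|\,u')\ge(u-u')^2/2$ and the bound $t\log(1/t)\le1/2$ give
$$\mathbb E\bigl[\mathbf 1_{A'}\|v_{A'}-v_A\|^2\bigr]\le2\,\mathbb P(A')\log\frac{\mathbb P(A)}{\mathbb P(A')}\le\mathbb P(A).\tag{3.2}$$
The vector attached to the whole space is zero, and $D(u\,|\,0)\le u^2$. The same identity thus gives
$$\mathbb P(A)\log\frac1{\mathbb P(A)}\le\mathbb E\bigl[\mathbf 1_A\|v_A\|^2\bigr]\le2\,\mathbb P(A)\log\frac1{\mathbb P(A)}.\tag{3.3}$$

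Write $v_x=v_{\{x\in S\}}$ and $L=\log(1/\rho)$. Let $X=\{o\in S\setminus B(S)\}$ and $\beta=\mathbb P(X)$. By (3.3),
$$\rho L\le\mathbb E\bigl[\mathbf 1_{\{o\in S\}}\|v_o\|^2\bigr]\le2\rho L.\tag{3.4}$$
Comparing both $v_o$ and $v_y$ with $v_{\{o,y\in S\}}$ by (3.2), we get
$$\mathbb E\bigl[\mathbf 1_{\{o,y\in S\}}\|v_o-v_y\|^2\bigr]\le4\rho.\tag{3.5}$$
Comparing $v_o$ with $v_X$, we get
$$\mathbb E\bigl[\mathbf 1_X\|v_o\|^2\bigr]\le4\beta\log\frac1\beta+2\rho=4\beta L+4\beta\log\frac\rho\beta+2\rho\le4\beta L+4\rho.\tag{3.6}$$
The last two bounds are trivial if the events involved are empty.

**Step 4: mass transport.** Apply (3.1) to $\varphi_x=v_x((o,a))$, which vanishes outside $V_M(o)$. Sum over $a\le M$ and take expectations. Each of the three terms has the form $\sum_xF(x,o)$ with $F$ diagonally invariant, so (2.1) replaces it by $\sum_zF(o,z)$. By the Cauchy–Schwarz inequality,
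$$\kappa\,\mathbb E\bigl[\mathbf 1_{\{o\in S\}}\|v_o\|^2\bigr]\le\mathbb E\bigl[\mathbf 1_X\|v_o\|^2\bigr]+2\sum_{y\in\mathcal N_o}\mathbb E\bigl[\mathbf 1_{\{o,y\in S\}}\|v_o\|\,\|v_o-v_y\|\bigr].$$
Insert (3.4)–(3.6), use Cauchy–Schwarz once more, and divide by $\rho L$:
$$\kappa\le\frac{4\beta}\rho+\frac4L+\frac{4\sqrt2\,\Delta}{\sqrt L}.$$
Since $L\ge256\Delta^2/\kappa^2$, the last two terms add up to less than $\kappa/2$. Hence $\beta\ge\kappa\rho/8$. ∎

Iterating the lemma, we see that for every factor $\eta$,
$$\mathbb P(o\in B^\ell\eta)<\theta_*\quad\Longrightarrow\quad\mathbb P(o\in B^n\eta)\le\theta_*e^{-\kappa(n-\ell)/8}\quad\text{for all }n\ge\ell.\tag{3.7}$$

*Proof of Theorem 1(i).* Apply (3.7) with $\eta\sim\mu^p$. It shows that $\theta(p)<\theta_*$ implies $\theta(p)=0$, so that
$$\{p:\theta(p)=0\}=\bigcup_\ell\{p:\theta_\ell(p)<\theta_*\}.$$
Each $\theta_\ell$ is a polynomial, so this set is open in $[0,1]$. It contains $[0,\theta_*)$ because $\theta_0(p)=p$, and it does not contain $1$. As $\theta$ is nondecreasing, the set equals $[0,p_c)$. This proves (i) and the bound $p_c\ge\theta_*$. ∎

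### 3.2. Planting blocked structures

The exponential decay in (3.7) may be slower than the volume growth, and is too weak for Theorem 2. We improve it by using the fact that (3.7) holds for every factor close to $\mu$.

*Proof of Theorem 1(ii).* Fix $0<p<p_1<p_c$. Choose $\ell$ with $\theta_\ell(p_1)<\theta_*/2$, and put $\varepsilon=\theta_*/(2b_\ell)$. Let $u\in[p,p_1]$ and $n\ge\ell$.

Let $U=\{o\in B^n\omega\}$. By (2.2), we can couple $\omega\sim\mu^u$ with $\omega\cup D_o\sim\mu^u(\cdot\mid U)$, where $D_o\subset V_n(o)\setminus\omega$. The conditional law of $D_o$ can be taken to depend only on $\omega\cap V_n(o)$. The stabilizer of $o$ acts on $V_n(o)$ through a finite group. Averaging over this group, we may assume that the coupling is invariant under it.

The mean size of $D_o$ is determined by the marginals:
$$R:=\mathbb E|D_o|=\sum_x\frac{\operatorname{Cov}_{\mu^u}(\mathbf 1_{\{x\in\omega\}},\mathbf 1_U)}{\theta_n(u)}=u(1-u)\frac{\theta_n'(u)}{\theta_n(u)}>0.\tag{3.8}$$

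Now take $\omega\sim\mu^u$. Given $\omega$, sample sets $D_x$ independently for all $x$, according to the translates of this coupling. Independently, mark each vertex with probability $\alpha=\min(1,\varepsilon/R)$, and set
$$\eta=\omega\cup\bigcup_{x\text{ marked}}D_x.$$
The set $\eta$ is a factor. To see this, use four uniform labels at each vertex. The first defines $\omega$ and the second the marks. The third orders the vertices, and therefore the subsets of each ball. The fourth selects $D_x$ from this ordered list with the required probabilities.

By mass transport,
$$\mathbb P(o\in\eta\setminus\omega)\le\alpha\sum_x\mathbb P(o\in D_x)=\alpha R\le\varepsilon.$$
Therefore $\mathbb P(o\in B^\ell\eta)\le\theta_\ell(u)+b_\ell\varepsilon<\theta_*$, and (3.7) applies to $\eta$. On the other hand, every marked vertex $x$ belongs to $B^n(\omega\cup D_x)\subset B^n\eta$. It follows that
$$\alpha\le\theta_*e^{-\kappa(n-\ell)/8}.$$
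In particular $\alpha<1$, so $R=\varepsilon/\alpha\ge(2b_\ell)^{-1}e^{\kappa(n-\ell)/8}$. By (3.8),
$$\frac d{du}\log\theta_n(u)\ge\frac2{b_\ell}\,e^{\kappa(n-\ell)/8}\qquad\text{for all }u\in[p,p_1].$$
Integrating and using $\theta_n(p_1)\le1$ proves (ii) for $n\ge\ell$. The remaining $n$ are covered by decreasing $c$, since $\theta_n(p)\le p<1$. ∎

## 4. Relaxation to equilibrium: Proofs

### 4.1. Comparison with the unconstrained dynamics

The following finite-size criterion holds for any KCSM on a graph with degrees at most $\Delta$. The set $\mathcal G$ is needed only in Section 5. When $\mathcal G=\Omega_\Lambda$, one has $\tilde c_x=c_x$.

**Proposition 1.** *Let $\Lambda\subset V$ be finite, let $p,\kappa\in(0,1)$ and $\ell\ge1$, and let $\mathcal G\subset\Omega_\Lambda$. Assume that*

*(H1) $b_{3\ell}\,\mu_\Lambda(y\in B^\ell\omega)\le1/12$ for all $y\in\Lambda$;*

*(H2) $|B(S)|\le(1-\kappa)|S|$ whenever $S\subset B^\ell\omega$ for some $\omega\in\mathcal G$.*

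*Set $\tilde c_x(\omega)=1$ if $c_x(\omega)=1$ or $\omega\cup x\notin\mathcal G$, and $\tilde c_x(\omega)=0$ otherwise. Then there is $C=C(p,\Delta,\ell,\kappa)$ such that, for all $f:\Omega_\Lambda\to\mathbb R$,*
$$\mathcal E_\Lambda(f)\le C\sum_{x\in\Lambda}\mu_\Lambda(\tilde c_x\operatorname{Var}_xf).$$

In this subsection we write $\mu$ for $\mu_\Lambda$, all sums over vertices run over $\Lambda$, and $f$ is fixed. Let $m\ge\ell$ be the least integer with
$$b_\ell(1-\kappa)^{m-\ell}\le1/2.\tag{4.1}$$

We need two lemmas. The first is a standard path argument, as in [4, Section 5]. If $B^m\omega\cap V_r(y)=\emptyset$, let
$$\Phi^r_y(\omega)=\max\bigl\{(f(\omega)-f(\sigma))^2:\ \sigma\subset\omega\subset\sigma\cup V_r(y)\bigr\}.$$
Otherwise let $\Phi^r_y(\omega)=0$.

**Lemma 4.1.** *For $0\le r\le\ell$ we have $\sum_y\mu(\Phi^r_y)\le C_1\mathcal D_\Lambda(f)$, where $C_1=C_1(p,\Delta,\ell,\kappa)$.*

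*Proof.* Let $W=V_{r+m}(y)\cap\Lambda$ and $b=b_{\ell+m}$. Take $\omega$ and $\sigma$ as in the definition of $\Phi_y^r$. In round $i=1,\dots,m$, remove from $\omega$, one at a time, the vertices of
$$(B^{i-1}\omega\setminus B^i\omega)\cap V_{r+m-i}(y).$$
After round $i$ the configuration agrees with $B^i\omega$ on $V_{r+m-i}(y)$. Consequently every removal is legal, and the final configuration is empty on $V_r(y)$.

By monotonicity, the same removals are legal starting from $\sigma$, if we skip the vertices that are already empty. They lead to the same final configuration. The reverse of a legal flip is legal, so $\omega$ and $\sigma$ are joined by at most $2b$ legal flips in $W$. Every configuration of $W$ has probability at least $(p\wedge q)^b$, and hence
$$\Phi^r_y\le\frac{4b^2}{pq\,(p\wedge q)^b}\sum_{z\in W}\mu_W(c_z\operatorname{Var}_zf).$$
Take expectations and sum over $y$. Each $z$ occurs at most $b$ times. ∎

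The *clusters* of a set are its connected components when any two of its points at distance at most $\ell$ are joined. Put $w(x,y;\omega)=1/|K|$ if $x$ and $y$ lie in the same cluster $K$ of $B^\ell\omega$, and $w(x,y;\omega)=0$ otherwise. This is symmetric in $x$ and $y$, and $\sum_yw(x,y;\omega)\le1$. The second lemma says that this sum stays bounded if, in each term, particles may be added near $y$.

**Lemma 4.2.** *For all $x$, $\sigma$ and $r\ge0$,*
$$\sum_y\max\bigl\{w(x,y;\omega):\ \sigma\subset\omega\subset\sigma\cup V_r(y)\bigr\}\le b_{2\ell+r}.$$

*Proof.* Let $K_0$ be the cluster of $x$ in $(B^\ell\sigma)\cup x$. Suppose that $\sigma\subset\omega\subset\sigma\cup V_r(y)$ and $w(x,y;\omega)>0$. Then $B^\ell\omega$ contains $(B^\ell\sigma)\cup x$, so $w(x,y;\omega)\le1/|K_0|$.

There is a chain from $x$ to $y$ in $B^\ell\omega$ with steps of length at most $\ell$. Let $z$ be its first point in $V_{2\ell+r}(y)$. If $z\ne x$, the chain up to and including $z$ lies outside $V_{\ell+r}(y)$, where $B^\ell\omega$ and $B^\ell\sigma$ coincide. In either case $z\in K_0$. So at most $b_{2\ell+r}|K_0|$ vertices $y$ contribute to the sum. ∎

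*Proof of Proposition 1.* Let
$$g_x(\omega)=(f(\omega)-f(\omega\setminus x))^2,\qquad T=\sum_x\mu(g_x)=\mathcal E_\Lambda(f)/q.$$

**Step 1: a kernel that removes particles.** The event $U_y=\{y\in B^\ell\omega\}$ is increasing and determined by $V_\ell(y)$. For $\omega\in U_y$, let $Q_y(\omega,\sigma)$ be the conditional law of $\sigma$ given $\omega$ in the coupling (2.2). For $\omega\notin U_y$ put $Q_y(\omega,\cdot)=0$. Then $Q_y(\omega,\sigma)>0$ implies $\sigma\subset\omega\subset\sigma\cup V_\ell(y)$, and
$$\sum_\omega\mu(\omega)Q_y(\omega,\sigma)=\mu(U_y)\,\mu(\sigma).\tag{4.2}$$

**Step 2: half of each cluster is free.** Call $y$ *free* in $\omega$ if $B^m\omega\cap V_\ell(y)=\emptyset$. Let $\omega\in\mathcal G$ and let $K$ be a cluster of $B^\ell\omega$. No edge joins $K$ to the rest of $B^\ell\omega$, so $B^m\omega\cap K=B^{m-\ell}(K)$. By (H2), this set has at most $(1-\kappa)^{m-\ell}|K|$ points.

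A vertex of $K$ that is not free is within distance $\ell$ of a point of $B^m\omega$, and that point must lie in $K$. By (4.1), at least half of the vertices of $K$ are free.

**Step 3: rerouting a flip.** If $x\notin B^m\omega$, then $g_x(\omega)\le\Phi^0_x(\omega)$. Suppose instead that $x\in B^m\omega$ and $\omega\in\mathcal G$. Let $y$ be a free vertex in the cluster of $x$ in $B^\ell\omega$, and let $\sigma$ satisfy $Q_y(\omega,\sigma)>0$. We pass from $\omega$ to $\omega\setminus x$ along
$$\omega\ \to\ \sigma\ \to\ \sigma\setminus x\ \to\ \omega\setminus x.$$
Since $y$ is free also in $\omega\setminus x$,
$$g_x(\omega)\le3\bigl[\Phi^\ell_y(\omega)+g_x(\sigma)+\Phi^\ell_y(\omega\setminus x)\bigr].$$
Average over $\sigma\sim Q_y(\omega,\cdot)$ and over the free vertices $y$, using Step 2. Combining the cases, for all $x$ and $\omega$ we obtain
$$g_x(\omega)\le\mathbf 1_{\mathcal G^c}(\omega)g_x(\omega)+\Phi^0_x(\omega)+6\sum_yw(x,y;\omega)\bigl[\Phi^\ell_y(\omega)+\Phi^\ell_y(\omega\setminus x)+Q_yg_x(\omega)\bigr].\tag{4.3}$$

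**Step 4: summation.** Multiply (4.3) by $\mu(\omega)$ and sum over $x$ and $\omega$. Let $6T_1$, $6T_2$ and $6T_3$ be the contributions of the three terms in brackets.

Since $\sum_xw(x,y;\omega)\le1$, Lemma 4.1 gives $T_1\le C_1\mathcal D_\Lambda(f)$.

Only configurations containing $x$ contribute to $T_2$. Substitute $\sigma=\omega\setminus x$, and use Lemma 4.2 with $r=0$ and the roles of $x$ and $y$ exchanged:
$$T_2=\frac pq\sum_{y,\sigma}\mu(\sigma)\Phi^\ell_y(\sigma)\sum_{x\notin\sigma}w(y,x;\sigma\cup x)\le\frac pq\,b_{2\ell}\,C_1\mathcal D_\Lambda(f).$$

For $T_3$ we use (4.2), then (H1) and Lemma 4.2 with $r=\ell$:
$$\begin{aligned}T_3&=\sum_{x,\sigma}g_x(\sigma)\sum_y\sum_\omega\mu(\omega)Q_y(\omega,\sigma)\,w(x,y;\omega)\\&\le\sum_{x,\sigma}\mu(\sigma)g_x(\sigma)\sum_y\mu(U_y)\max_{\sigma\subset\omega\subset\sigma\cup V_\ell(y)}w(x,y;\omega)\ \le\ \frac T{12}.\end{aligned}$$

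Altogether,
$$T\le\sum_x\mu(\mathbf 1_{\mathcal G^c}g_x)+\Bigl(7+\frac{6p}q\,b_{2\ell}\Bigr)C_1\mathcal D_\Lambda(f)+\frac T2.$$
As $\Lambda$ is finite, the last term can be moved to the left. Finally $c_x\le\tilde c_x$, and
$$q\,\mu(\mathbf 1_{\mathcal G^c}g_x)\le q\,\mu(\tilde c_xg_x)=\mu(\tilde c_x\operatorname{Var}_xf).$$
This proves the proposition. ∎

**Remark 4.3.** Proposition 1 also covers the oriented models OFA-jf of [22], in which a vertex of the rooted $k$-ary tree needs $j$ empty children. For $j<k$, a vertex of $B(S)$ has at least two children in $S$. This gives (H2) with $\kappa=1/2$. It also gives $\theta_{n+1}\le\binom k2\theta_n^2$, so (H1) holds for large $\ell$ whenever $p<p_c$. Hence statements (c) and (d) of Theorem 2 hold for these models as well.

### 4.2. Proof of Theorem 2 and of the corollaries

Let $J=\mathbf 1_{\{o\in B^\infty\omega\}}$. The set $B^\infty\omega$ is fixed by $B$, so the dynamics never empties any of its vertices. Thus $J$ is nondecreasing along trajectories. By stationarity,
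$$P_tJ=J\qquad\mu\text{-a.s.}\tag{4.4}$$

*Proof of Theorem 2.* (a)⇒(b). If $p\ge p_c$, then $0<\mu(J)\le p<1$ by Theorem 1(i), and (4.4) contradicts ergodicity.

(b)⇒(c). By Theorem 1(ii) there is $\ell\ge1$ with $b_{3\ell}\theta_\ell(p)\le1/12$. Since $B$ is increasing, (H1) then holds in every finite $\Lambda$. Proposition 1 with $\mathcal G=\Omega_\Lambda$ gives
$$\mathcal E_\Lambda(f)\le C\,\mathcal D_\Lambda(f),\tag{4.5}$$
with $C$ independent of $\Lambda$. Given a local $f$, take $\Lambda$ to contain its support and all neighbors of the support. Then (4.5) reads $\mathcal E(f)\le C\mathcal D(f)$. The bound $\mathcal D\le\mathcal E$ is trivial.

(c)⇒(d). This follows from (2.3), which also gives $\operatorname{gap}(\mathcal L)\ge1/C$.

(d)⇒(a). A logarithmic Sobolev inequality implies a positive gap, hence ergodicity. For finite $S$, take $f=\mathbf 1_{\{S\subset\omega\}}$. Then $\operatorname{Ent}(f^2)=p^{|S|}|S|\log(1/p)$. If $x\in B(S)$, then $c_x$ vanishes whenever $S\setminus x$ is occupied. Therefore $\mathcal D(f)\le q\,p^{|S|}|S\setminus B(S)|$. Since $\log(1/p)\ge q$, we get $|S\setminus B(S)|\ge|S|/C$, so the model is contracting. ∎

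*Proof of Corollary 1.* By (4.5) and (2.3), the chain on $\Omega_\Lambda$ satisfies $\operatorname{Ent}(f^2)\le C\mathcal D_\Lambda(f)$ uniformly in $\Lambda$. For a finite reversible chain this implies
$$T_2(\Lambda)\le C'\bigl(1+\log_+\log(1/\mu_*)\bigr),$$
where $\mu_*$ is the smallest stationary weight and $C'$ depends only on $C$ [11, Theorem 3.7]. Here $\mu_*=(p\wedge q)^{|\Lambda|}$. ∎

*Proof of Corollary 2.* Let $f=\mathbf 1_{\{o\in\omega\}}$. By (4.4) and reversibility,
$$\operatorname{Cov}(P_tf,J)=\operatorname{Cov}(f,J)=q\,\theta(p).$$
Since $\operatorname{Var}(J)\le\theta(p)$, Cauchy–Schwarz and Theorem 1(i) give $\operatorname{Var}(P_tf)\ge q^2\theta(p)\ge q^2\theta_*$. In particular the gap vanishes at $p_c$. The gap is an infimum of continuous functions of $p$, so it is upper semicontinuous. It therefore tends to $0$ as $p\uparrow p_c$. ∎

## 5. Extensions to random regular graphs

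The Bethe lattice of the physics literature [24] is the uniformly random $(k+1)$-regular graph $G_N$ on $N$ vertices. It has no boundary to supply empty vertices. The FA-jf chain on it is reducible, so some initial states must be excluded from any statement on mixing.

Throughout this section $1\le j<k$, and $\theta_n$ and $p_c$ refer to FA-jf on $\mathbb T^k$.

**Theorem 3.** *Let $0<p<p_c$. There is $c>0$ such that the following holds for FA-jf on $G_N$, with probability tending to one. There is a set $\mathcal X$ of configurations with $\mu(\mathcal X)\le e^{-cN}$ such that*
$$\|P_t(\omega,\cdot)-\mu\|_{\mathrm{TV}}\le Ne^{-ct}+e^{-cN}\qquad\text{for all }\omega\notin\mathcal X,\ t\ge0.$$

The result cannot be extended beyond $p_c$. For $2\le j<k$ and $p>p_c$, a positive fraction of the vertices of $G_N$ is blocked with high probability [3].

**Theorem 4.** *Consider FA-jf on $\mathbb T^k$ at density $0<p<p_c$. There are $\varepsilon,c>0$ such that, if $|p'-p|\le\varepsilon$, then for every local $f$ there is $C_f$ with*
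$$|\mu^{p'}(P_tf)-\mu^p(f)|\le C_f\,e^{-ct}\qquad\text{for all }t\ge0.$$

For the oriented models such convergence holds for all $p,p'<p_c$ [6, 22]. For the unoriented ones, [10] covers small $p$ and $p'$. We do not know whether Theorem 4 holds for all $p'<p_c$.

We will compare the dynamics with a rapidly mixing chain that differs from it only on an exponentially unlikely set. A similar device is used for the low temperature Ising model in [14]. For the use of entropy on finite graphs to study Glauber dynamics on their infinite limits, see [25].

*Proof of Theorem 3.* There is $\delta=\delta(k)>0$ such that, for each fixed $\ell$, the following hold with probability tending to one (see [18, Theorem 4.16] and [20, Lemma 2.1]).

(G1) Every set $S$ with $|S|\le\delta N$ satisfies $|\partial S|\ge(k-\frac32)|S|$.

(G2) Every ball of radius $\ell$ spans at most one cycle.

**Step 1: choice of $\ell$.** We claim that if $\ell=2r$ and (G2) holds, then for every vertex $x$,
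$$\mu(x\in B^\ell\omega)\le b_r\,\theta_{r-1}(p).\tag{5.1}$$
If $V_\ell(x)$ spans a tree, the left side equals $\theta_\ell(p)$. Otherwise $V_\ell(x)$ spans a graph with exactly one cycle. In that graph, all but at most two neighbors of a vertex are farther from the cycle than the vertex itself.

Each vertex of $B^i\omega$, $i\ge1$, has at least $k+2-j\ge3$ neighbors in $B^{i-1}\omega$. Starting from $x\in B^{2r}\omega$, we can thus take $r$ steps away from the cycle and reach some $y\in V_r(x)\cap B^r\omega$. The ball $V_{r-1}(y)$ then spans a tree. A union bound over such $y$ proves (5.1).

Using Theorem 1(ii), fix $r$ so that $b_{6r}b_r\theta_{r-1}(p)\le\min(1/12,\delta/2)$. Then (H1) holds, with $\Lambda$ the whole vertex set. By (G1) and (2.5), condition (H2) holds with
$$\kappa=\frac1{2(k+1)},\qquad\mathcal G=\{\omega:|B^\ell\omega|\le\delta N\}.$$

**Step 2: the auxiliary chain.** Let $\tilde P_t$ be the semigroup with the constraints $\tilde c_x$ of Proposition 1. It is reversible for $\mu$, because $\tilde c_x$ does not depend on the state of $x$. By Proposition 1 and (2.3), it satisfies a logarithmic Sobolev inequality uniformly in $N$. So there is $\gamma>0$ such that relative entropy decays as
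$$H(\nu\tilde P_t\,|\,\mu)\le e^{-2\gamma t}H(\nu\,|\,\mu)\tag{5.2}$$
for every initial law $\nu$ [11, Theorem 3.6]. A point mass has relative entropy $O(N)$. By Pinsker's inequality, for large $N$ and every $\omega$,
$$\|\tilde P_t(\omega,\cdot)-\mu\|_{\mathrm{TV}}\le Ne^{-\gamma t}.\tag{5.3}$$

**Step 3: the two chains rarely differ.** By (5.1), the mean of $|B^\ell\omega|$ is at most $\delta N/2$. One flip changes $|B^\ell\omega|$ by at most $b_\ell$. By the bounded differences inequality, the set $\mathcal B=\{|B^\ell\omega|>3\delta N/4\}$ satisfies
$$\mu(\mathcal B)\le e^{-aN},\qquad a=\frac{\delta^2}{8b_\ell^2}.$$
For large $N$ we have $\tilde c_x=c_x$ outside $\mathcal B$, for all $x$. The two chains can therefore be coupled so that they agree until they hit $\mathcal B$.

Let $\psi(\omega)$ be the probability of hitting $\mathcal B$ by time $N$, starting from $\omega$. Then
$$\|P_t(\omega,\cdot)-\tilde P_t(\omega,\cdot)\|_{\mathrm{TV}}\le\psi(\omega)\qquad\text{for }t\le N.\tag{5.4}$$
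In the stationary process, jumps into $\mathcal B$ occur at mean rate at most $N\mu(\mathcal B)$. So for large $N$,
$$\mu(\psi)\le(1+N^2)\mu(\mathcal B)\le e^{-aN/2}.\tag{5.5}$$

Put $\mathcal X=\{\psi>e^{-aN/4}\}$, so that $\mu(\mathcal X)\le e^{-aN/4}$. For $t\le N$ the theorem follows from (5.3) and (5.4). For $t>N$ it follows, after decreasing $c$, because the distance to $\mu$ is nonincreasing in $t$. ∎

*Proof of Theorem 4.* Keep the notation above. Random regular graphs converge locally to $\mathbb T^k$. We may thus fix a deterministic sequence $G_N$ that satisfies (G1) and (G2) and in which, for each fixed radius, all but $o(N)$ of the balls span trees.

Let $\varepsilon^2=apq/4$, and let $\nu=\mu^{p'}$ on $G_N$. Then
$$\Bigl\|\frac{d\nu}{d\mu}\Bigr\|_{L^2(\mu)}^2=\Bigl(1+\frac{(p'-p)^2}{pq}\Bigr)^N\le e^{aN/4}.$$
Jensen's inequality gives $H(\nu\,|\,\mu)\le aN/4$. Cauchy–Schwarz and (5.5) give $\nu(\psi)\le e^{-aN/8}$.

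Fix $R$ and $t$, and write $[\,\cdot\,]_x$ for the marginal on $V_R(x)$. By greedy coloring, the balls $V_R(x)$ can be split into $b_{2R}$ families of disjoint balls. Relative entropy with respect to a product measure is superadditive, so (5.2) yields
$$\frac1N\sum_xH\bigl([\nu\tilde P_t]_x\,\big|\,[\mu]_x\bigr)\le\frac{a\,b_{2R}}4\,e^{-2\gamma t}.$$
By Pinsker's inequality, Jensen's inequality and (5.4), for large $N$,
$$\frac1N\sum_x\bigl\|[\nu P_t]_x-[\mu]_x\bigr\|_{\mathrm{TV}}\le\sqrt{a\,b_{2R}}\;e^{-\gamma t}+e^{-aN/8}.$$

The state of $V_R(x)$ at time $t$ can be influenced from outside $V_{R+n}(x)$ only through a path of $n$ vertices whose clocks ring in order before time $t$. This has probability at most $b_R(\Delta t)^n/n!$, which tends to $0$ as $n\to\infty$, uniformly in $N$. By local convergence, the left side above therefore tends, as $N\to\infty$, to $\|[\mu^{p'}P_t]_o-[\mu^p]_o\|_{\mathrm{TV}}$ computed on $\mathbb T^k$. Choosing $R$ so that $V_R(o)$ contains the support of $f$ completes the proof. ∎
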